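\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\oV}{\mathscr V}
\newcommand{\oM}{\mathscr M}
\newcommand{\oN}{\mathscr N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\wrt}{\,\mathrm d}
\newcommand{\sk}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[An energy proof of the maximal inequality]{An energy proof of the semigroup
maximal inequality for divergence-form operators with complex coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
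\subjclass[2020]{42B25, 47D06, 35J15}

\begin{abstract}
Consider $L_A=-\operatorname{div}(A\nabla)$ on any open set $\Omega\subseteq\R^d$, with
Dirichlet, Neumann or mixed boundary conditions. Carbonaro and Dragi\v{c}evi\'c proved that
$f\mapsto\sup_{t>0}|\exp(-tL_A)f|$ is bounded on $L^p(\Omega)$ if the complex matrix $A$ is
$p$-elliptic. We give a short proof of their theorem. It consists of testing the heat equation
twice, once against a power of the solution and once against a running maximum, and then using
the mean value property in the time variable. No ergodic theorem, functional calculus,
fractional power or interpolation is needed. The resulting bound is an absolute constant times
$(\Lambda(A)/\Delta_p(A))^{2/p}$.
\end{abstract}

\maketitle

\section{Principal result}

Throughout, $\Omega$ is an open subset of $\R^d$ on which no regularity is imposed. For a
bounded measurable $A:\Omega\to\C^{d\times d}$, let $\Lambda(A)$ be the essential supremum of
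the operator norm of $A(x)$, and for $1<p<\infty$ put
\[
\Delta_p(A)=\operatorname*{ess\,inf}_{x\in\Omega}\ \min_{\xi\in\C^d,\,|\xi|=1}
\Re\sk{A(x)\xi}{\xi+|1-2/p|\,\bar\xi}.
\]
We write $A\in\cA(\Omega)$, and call $A$ \emph{elliptic}, if $\lambda(A):=\Delta_2(A)>0$. We
write $A\in\cA_p(\Omega)$, and call $A$ \emph{$p$-elliptic}, if $\Delta_p(A)>0$. The latter
condition is due to Carbonaro and Dragi\v{c}evi\'c \cite{CD-DivForm} and, independently, to
Dindo\v{s} and Pipher \cite{DP}. It strengthens a condition of Cialdea and Maz'ya \cite{CM}.

The boundary conditions are encoded by a space $\oV$, which is one of the following:
\begin{enumerate}[(a)]
\item $W^{1,2}_0(\Omega)$;
\item $W^{1,2}(\Omega)$;
\item the $W^{1,2}(\Omega)$-closure of $C_c^\infty(\R^d\setminus D)|_\Omega$, for a closed set
$D\subseteq\partial\Omega$, which may be empty.
\end{enumerate}
Given $A\in\cA(\Omega)$, let $L_A$ be the operator on $L^2(\Omega)$ defined by the form
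\[
\fa(v,\varphi)=\int_\Omega\sk{A\nabla v}{\nabla\varphi},\qquad v,\varphi\in\oV,
\]
and let $T^A_t=\exp(-tL_A)$. If $A\in\cA_p(\Omega)$, then $T^A_t$ extends from
$(L^2\cap L^p)(\Omega)$ to a contraction on $L^p(\Omega)$
\cite{CD-DivForm,Egert,CD-Mixed}; Lemma~\ref{l:energy} below reproves this. The
\emph{maximal operator} is
\[
\oM^Af(x)=\sup_{t>0}|T^A_tf(x)|.
\]
The supremum refers to a version of $T^A_tf(x)$ that is continuous in $t$. Such a version is
constructed in the course of the proof.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ such that, for all $1<p<\infty$ and $A\in\cA_p(\Omega)$,
\begin{equation}\label{eq:main}
\|\oM^Af\|_p\leq C\left(\frac{\Lambda(A)}{\Delta_p(A)}\right)^{2/p}\|f\|_p,
\qquad\forall f\in L^p(\Omega).
\end{equation}
\end{theorem}

Apart from the explicit constant, this is the principal result of Carbonaro and
Dragi\v{c}evi\'c \cite[Theorem~1]{CD-Max}, and theirs is the only earlier proof known to us.
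Since $\Lambda(A)/\Delta_p(A)\geq1$, the exponent $2/p$ may be replaced by $2$, which gives a
bound in terms of the $p$-ellipticity constants alone.

The classical maximal theorems of Stein \cite{Stein} and Cowling \cite{Cowling} rest on the
Hopf--Dunford--Schwartz ergodic theorem, which does not apply to complex $A$. For this reason
the proof in \cite{CD-Max} compares $T^A_t$, through Duhamel's formula, with a semigroup that
has real coefficients. The difference is estimated by means of Kato's theorem on fractional
powers \cite{Kato61}, Stein's interpolation theorem, Cowling's subordination and the bounded
$H^\infty$-calculus of $L_A$ on $L^p(\Omega)$. The last of these is derived in \cite{CD-Mixed}
from a bilinear embedding, proved with a Bellman function.

We use none of these results. We take for granted only the $L^2$ theory of sectorial forms and
the chain rule in $\oV$, both recalled in Section~\ref{s:prelim}. The simplifying assumption
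of \cite{CD-Max} that $L_A$ is injective is not needed either. The two supplementary theorems
of \cite{CD-Max}, on a larger range of exponents under a Sobolev embedding and on a
two-parameter operator, are not treated here.

\subsection{Ideas behind the proof of Theorem~\ref{t:main}}
Let $u(t)=T^A_tf$ and
\begin{equation}\label{eq:E}
E(t)=\int_{\{u(t)\neq0\}}|u(t)|^{p-2}|\nabla u(t)|^2,\qquad t>0.
\end{equation}
The usual proof of $L^p$-contractivity also bounds $\int_0^\infty E(t)\wrt t$ by a multiple of
$\|f\|_p^p$. This is the only use we make of $p$-ellipticity.

\smallskip
The \framebox{first idea} is to use a running maximum as a test function. For numbers
$m_0,\dots,m_n\geq0$ and $w_k=\max\{m_k,\dots,m_n\}$ one has
\begin{equation}\label{eq:doob}
w_1^2\leq2m_0w_1+2\sum_{k=1}^nw_k(m_k-m_{k-1}).
\end{equation}
We take for $m_k$ a smoothed indicator function of a level set of $|u(t_k)|$. The equation for
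$u$ is in divergence form, so the integral of $w_k(m_k-m_{k-1})$ over $\Omega$ is controlled by
the gradients of $u$ and of $w_k$. Almost everywhere, the gradient of $w_k$ is that of one of
$m_k,\dots,m_n$. As a result, for every elliptic $A$, the quantity
$\|\max_k|u(t_k)|\|_p^p$ is bounded by a multiple of
\[
\|f\|_p^p+\int_0^\infty E(t)\wrt t+\sum_kt_kE(t_k).
\]

\smallskip
The \framebox{second idea} is to take $t_k=2^ks$ and average over $s\in[1,2]$. This turns the
last sum into $\int_0^\infty E(t)\wrt t$. An averaged estimate is enough, because $u$ is
holomorphic in time: $|u(t)|^p$ is at most its mean over a small disc around $t$, and on each
ray through that disc $u$ is an orbit for a rotated matrix $e^{i\phi}A$, which is still
$p$-elliptic.

\smallskip
Several ingredients are borrowed. Inequality \eqref{eq:doob} is a time-reversed form of the
pathwise Doob inequality of Acciaio, Beiglb\"ock, Penkner, Schachermayer and Temme
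\cite{ABPST}. For positive operators, running maxima go back to Garsia's proof of the maximal
ergodic theorem \cite{Garsia}, and a related telescoping argument was recently used by Ghorui,
Hong and Ray \cite{GHR} to prove Akcoglu's theorem. Cutting a function between two levels and
then integrating over the level is Maz'ya's truncation method \cite{Mazya}, and bounding
space-time level sets by energy is familiar from parabolic capacity \cite{Pierre}. Replacing a
supremum by an average through subharmonicity is classical; see, for example, \cite{FS}. What
we believe to be new is Proposition~\ref{p:finite}, in which the divergence structure does the
work usually done by positivity, and its use in proving Theorem~\ref{t:main}.

\section{Further notation and preliminaries}\label{s:prelim}

We abbreviate $\Lambda=\Lambda(A)$ and $\Delta_p=\Delta_p(A)$, and write $|X|$ for the Lebesgue
measure of a set $X$. Replacing $\xi$ by $i\xi$ fixes $\sk{A\xi}{\xi}$ and changes the sign of
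$\sk{A\xi}{\bar\xi}$. Hence, almost everywhere in $\Omega$ and for both signs,
\begin{equation}\label{eq:signs}
\Re\sk{A\xi}{\xi\pm(1-2/p)\bar\xi}\geq\Delta_p|\xi|^2,\qquad\forall\xi\in\C^d.
\end{equation}
Adding the two inequalities shows that $\Delta_p\leq\lambda(A)\leq\Lambda$. Also, since
$|e^{i\phi}-1|\leq|\phi|$ and $|1-2/p|\leq1$,
\begin{equation}\label{eq:rot}
\Delta_p(e^{i\phi}A)\geq\Delta_p-2\Lambda|\phi|,\qquad\Lambda(e^{i\phi}A)=\Lambda,
\qquad\forall\phi\in\R.
\end{equation}

\subsection{The form domain}\label{s:domain}
If $G:\C\to\C$ is Lipschitz, $G(0)=0$ and $v\in\oV$, then $G(v)\in\oV$; see
\cite[Lemma~4]{Egert}. Two consequences will be used.
\begin{enumerate}[(V1)]
\item If $v,w\in\oV$ are real, then $\max\{v,w\}=(v+w+|v-w|)/2\in\oV$. At almost every point
its gradient equals $\nabla v$ or $\nabla w$.
\item If $v,w\in\oV$ are bounded, then $vw=((v+w)^2-(v-w)^2)/4\in\oV$. Indeed, on any given
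disc $\zeta\mapsto\zeta^2$ agrees with a globally Lipschitz map.
\end{enumerate}
Gradients are computed by the usual product and chain rules, together with the identity
$\nabla|v|=\Re(\bar v\nabla v)/|v|$, valid on $\{v\neq0\}$ \cite[Proposition~4.4]{Ouhabaz}.

\subsection{The semigroup on $L^2$}\label{s:semigroup}
Let $A\in\cA(\Omega)$, $f\in L^2(\Omega)$, $u(t)=T^A_tf$ and $u(0)=f$. The theory of sectorial
forms \cite[Chapters~VI and~IX]{Kato}, \cite[Chapter~1]{Ouhabaz} gives the following.
\begin{enumerate}[(S1)]
\item The function $u$ belongs to $C([0,\infty);L^2(\Omega))\cap C^1((0,\infty);\oV)$, and
$\sk{u'(t)}{\varphi}_{L^2}=-\fa(u(t),\varphi)$ for all $t>0$ and $\varphi\in\oV$.
\item If $0\leq\theta<\pi/2$ and $e^{\pm i\theta}A\in\cA(\Omega)$, then $u$ extends to a
holomorphic $L^2(\Omega)$-valued function on an open sector containing
$\{re^{i\phi}:r>0,\ |\phi|\leq\theta\}$. For these $r$ and $\phi$,
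\[
u(re^{i\phi})=T^{e^{i\phi}A}_rf.
\]
\end{enumerate}
As in \cite[Chapter~III]{Stein}, the extension in (S2) has a jointly measurable version
$u(z,x)$ that is holomorphic in $z$ for every $x$. To see this, map the sector conformally onto
the unit disc and expand $u$ in a power series $\sum a_n\zeta^n$. For all $r<1$ we have
$\sum\|a_n\|_2r^n<\infty$. Thus, outside one null set, $\sum|a_n(x)|r^n<\infty$ for all $r<1$.
On that null set we put $u(z,x)=0$.

For $\Phi\in C^1(\C;\R)$ we denote by $\Phi'=\partial_1\Phi+i\partial_2\Phi$ its gradient,
regarded as a complex number.

\begin{lemma}\label{l:test}
Suppose that $\Phi'$ is Lipschitz and $\Phi(0)=\Phi'(0)=0$. Let $w$ be either the constant $1$
or, if $\Phi'$ is bounded, any bounded real function in $\oV$. Then
$t\mapsto\int_\Omega w\,\Phi(u(t))$ is continuous on $[0,\infty)$, of class $C^1$ on
$(0,\infty)$, and
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega w\,\Phi(u(t))=-\Re\fa\big(u(t),w\,\Phi'(u(t))\big),
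\qquad t>0.
\]
\end{lemma}

\begin{proof}
We have $|\Phi(\zeta+h)-\Phi(\zeta)-\Re(h\overline{\Phi'(\zeta)})|\leq
\operatorname{Lip}(\Phi')|h|^2$. Hence $v\mapsto\int_\Omega w\,\Phi(v)$ is a $C^1$ functional on
$L^2(\Omega)$, with derivative $h\mapsto\Re\sk{h}{w\,\Phi'(v)}_{L^2}$. By
Section~\ref{s:domain}, $w\,\Phi'(u(t))\in\oV$ for $t>0$. Now apply (S1).
\end{proof}

\subsection{The energy inequality}
The next lemma is known in substance. The computation comes from \cite{CM,CD-DivForm}, and a
similar truncation is used in \cite[Proposition~11]{Egert}.

\begin{lemma}\label{l:energy}
Let $A\in\cA_p(\Omega)$ and $f\in(L^2\cap L^p)(\Omega)$, and define $E$ by \eqref{eq:E}. Then
\[
\|u(\tau)\|_p^p+\frac{p^2\Delta_p}{2}\int_0^\tau E(t)\wrt t\leq\|f\|_p^p,\qquad\forall\tau>0.
\]
In particular, $\int_0^\infty E(t)\wrt t\leq2\Delta_p^{-1}\|f\|_p^p$.
\end{lemma}

\begin{proof}
For $n\geq2$ put
\[
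\rho_n(r)=\big(\min\{\max\{r,1/n\},n\}\big)^{p-2},\qquad
\Phi_n(\zeta)=\int_0^{|\zeta|}\rho_n(r)\,r\wrt r.
\]
The gradient $\Phi_n'(\zeta)=\rho_n(|\zeta|)\zeta$ is Lipschitz. Fix $t>0$ and write $u=u(t)$.
On the set $\{1/n<|u|<n\}$ let $\xi=\bar u\nabla u/|u|$. There we have $\nabla u=(u/|u|)\xi$,
$\nabla|u|=\Re\xi$ and
\[
\nabla[\Phi_n'(u)]=|u|^{p-2}\frac{u}{|u|}\big(\xi+(p-2)\Re\xi\big)
=\frac p2\,|u|^{p-2}\frac{u}{|u|}\big(\xi+(1-2/p)\bar\xi\big).
\]
Almost everywhere off this set, $\nabla[\Phi_n'(u)]=\rho_n(|u|)\nabla u$, and so
$\Re\sk{A\nabla u}{\nabla[\Phi_n'(u)]}\geq0$. Therefore \eqref{eq:signs} and
Lemma~\ref{l:test}, with $w=1$, give
\[
\int_\Omega\Phi_n(u(\tau))
+\frac{p\Delta_p}{2}\int_0^\tau\!\!\int_{\{1/n<|u(t)|<n\}}|u(t)|^{p-2}|\nabla u(t)|^2\wrt t
\leq\int_\Omega\Phi_n(f).
\]
As $n\to\infty$ we have $\Phi_n(\zeta)\to|\zeta|^p/p$. Moreover
$0\leq\Phi_n(\zeta)\leq|\zeta|^2+|\zeta|^p$, because $\rho_n(r)\leq\max\{1,r^{p-2}\}$. We
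conclude by Fatou's lemma on the left and dominated convergence on the right.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}

The main step is an estimate for finitely many times, in which $p$-ellipticity plays no role.

\begin{proposition}\label{p:finite}
There is an absolute constant $C_0$ with the following property. Let $1<p<\infty$,
$A\in\cA(\Omega)$ and $f\in(L^2\cap L^p)(\Omega)$. Put $u(t)=T^A_tf$ and define $E$ by
\eqref{eq:E}. Then, whenever $0<t_1<\dots<t_n$,
\begin{equation}\label{eq:finite}
2^{-p}\Big\|\max_{1\leq k\leq n}|u(t_k)|\Big\|_p^p
\leq2\|f\|_p^p+C_0\Lambda\left(\int_0^\infty E(t)\wrt t+\sum_{k=1}^nt_kE(t_k)\right).
\end{equation}
\end{proposition}

\begin{proof}
Fix, once and for all, a smooth $\eta:\C\to[0,1]$ with $\eta(\zeta)=0$ for $|\zeta|\leq1$ and
$\eta(\zeta)=1$ for $|\zeta|\geq2$. Let $K\geq1$ bound both $|\eta'|$ and the Lipschitz
constant of $\eta'$. All derivatives of $\eta$ vanish outside $\{1<|\zeta|<2\}$. Set $t_0=0$ and
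\[
m_k=\eta(u(t_k)),\qquad w_k=\max\{m_k,\dots,m_n\},\qquad
F(t)=\int_{\{1<|u(t)|<2\}}|\nabla u(t)|^2 .
\]

We first verify \eqref{eq:doob}. Put $w_{n+1}=0$. At each point either $w_k=w_{k+1}$ or
$w_k=m_k>w_{k+1}$. In both cases
\[
w_k^2-w_{k+1}^2\leq2m_k(w_k-w_{k+1}).
\]
Summing over $1\leq k\leq n$ and then summing by parts gives \eqref{eq:doob}.

Next we integrate the terms of \eqref{eq:doob} over $\Omega$. Let $1\leq k\leq n$. By (V1) we
have $w_k\in\oV$, $0\leq w_k\leq1$ and
\[
\|\nabla w_k\|_2^2\leq\sum_{j=k}^n\|\nabla m_j\|_2^2\leq K^2\sum_{j=k}^nF(t_j).
\]
By the product and chain rules, $\nabla[w_k\eta'(u)]$ vanishes almost everywhere outside
$\{1<|u|<2\}$, and its modulus is at most $K(|\nabla u|+|\nabla w_k|)$. So Lemma~\ref{l:test}
yields, for $t>0$,
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int_\Omega w_k\,\eta(u(t))
&\leq K\Lambda\int_{\{1<|u(t)|<2\}}|\nabla u(t)|\big(|\nabla u(t)|+|\nabla w_k|\big)\\
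&\leq\frac{K\Lambda}{2}\big(3F(t)+\|\nabla w_k\|_2^2\big).
\end{align*}
Integrating from $t_{k-1}$ to $t_k$, we get
\[
2\int_\Omega w_k(m_k-m_{k-1})
\leq3K\Lambda\int_{t_{k-1}}^{t_k}F(t)\wrt t+K^3\Lambda\,(t_k-t_{k-1})\sum_{j=k}^nF(t_j).
\]
Now sum over $k$, noting that
\[
\sum_{k=1}^n(t_k-t_{k-1})\sum_{j=k}^nF(t_j)=\sum_{j=1}^nt_jF(t_j).
\]
Write $u^*=\max_{1\leq k\leq n}|u(t_k)|$. Then $w_1=1$ on $\{u^*>2\}$, while $m_0w_1$ is at
most the indicator function of $\{|f|>1\}$. Hence \eqref{eq:doob} gives
\begin{equation}\label{eq:level}
|\{u^*>2\}|\leq2|\{|f|>1\}|
+3K^3\Lambda\left(\int_0^\infty F(t)\wrt t+\sum_{k=1}^nt_kF(t_k)\right).
\end{equation}

Finally, apply \eqref{eq:level} to $f/\sigma$, where $\sigma>0$. The two sets become
$\{u^*>2\sigma\}$ and $\{|f|>\sigma\}$, and $F(t)$ becomes
\[
F_\sigma(t)=\frac1{\sigma^2}\int_{\{\sigma<|u(t)|<2\sigma\}}|\nabla u(t)|^2
\leq4\int_{\{|u(t)|>\sigma\}}\frac{|\nabla u(t)|^2}{|u(t)|^2}.
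\]
By Tonelli's theorem, $\int_0^\infty F_\sigma(t)\,p\sigma^{p-1}\wrt\sigma\leq4E(t)$. Integration
against $p\sigma^{p-1}\wrt\sigma$ therefore proves \eqref{eq:finite} with $C_0=12K^3$.
\end{proof}

\subsection{Completion of the proof}
Let $A\in\cA_p(\Omega)$. Until Section~\ref{s:density} we assume that
$f\in(L^2\cap L^p)(\Omega)$.

\subsubsection{The dyadic maximal operators}
For $s>0$ set
\[
\oN^A_sf=\sup_{k\in\Z}|T^A_{2^ks}f|.
\]
By monotone convergence, \eqref{eq:finite} holds for the whole sequence $t_k=2^ks$, $k\in\Z$.
We integrate it over $1\leq s\leq2$ against $\mathrm ds/s$, a measure of total mass less than
$1$. Since
\[
\int_1^2\sum_{k\in\Z}2^ks\,E(2^ks)\,\frac{\mathrm ds}{s}
=\sum_{k\in\Z}\int_{2^k}^{2^{k+1}}E(t)\wrt t=\int_0^\infty E(t)\wrt t,
\]
Lemma~\ref{l:energy} and the inequality $\Delta_p\leq\Lambda$ give, with $C_1=2+4C_0$,
\begin{equation}\label{eq:dyadic}
\int_1^2\|\oN^A_sf\|_p^p\,\frac{\mathrm ds}{s}\leq2^pC_1\frac{\Lambda}{\Delta_p}\|f\|_p^p.
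\end{equation}

\subsubsection{The full maximal operator}\label{s:full}
Put $\theta=\Delta_p/(4\Lambda)\leq1/4$. By \eqref{eq:rot},
\begin{equation}\label{eq:half}
\Delta_p(e^{i\phi}A)\geq\Delta_p/2,\qquad|\phi|\leq\theta.
\end{equation}
In particular (S2) applies. Let $u(z,x)$ be the version described in
Section~\ref{s:semigroup}.

For $t>0$, the disc with centre $t$ and radius $\theta t/2$ is contained in
\[
\{re^{i\phi}:3t/4<r<3t/2,\ |\phi|<\theta\}.
\]
On this set the area element is at most $(9t^2/4)\,r^{-1}\wrt r\wrt\phi$. The mean value
property on the disc and Jensen's inequality thus give, for every $x$,
\[
|u(t,x)|^p\leq\frac{3}{\theta^2}\int_{-\theta}^{\theta}\int_{3t/4}^{3t/2}
|u(re^{i\phi},x)|^p\,\frac{\mathrm dr}{r}\wrt\phi.
\]
Bound the integrand by $\sup_{k\in\Z}|u(2^kre^{i\phi},x)|^p$. This function is invariant under
$r\mapsto2r$, so its integral against $\mathrm dr/r$ is the same over every interval $[a,2a]$.
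We obtain a bound that does not depend on $t$:
\begin{equation}\label{eq:pointwise}
\sup_{t>0}|u(t,x)|^p\leq\frac{3}{\theta^2}\int_{-\theta}^{\theta}\int_1^2
\sup_{k\in\Z}|u(2^kse^{i\phi},x)|^p\,\frac{\mathrm ds}{s}\wrt\phi.
\end{equation}
By (S2), for each $s$ and $\phi$ the integrand equals $(\oN_s^{e^{i\phi}A}f)^p$ almost
everywhere. Integrate over $\Omega$, and use \eqref{eq:dyadic} for the matrices $e^{i\phi}A$
together with \eqref{eq:half}. The result is
\[
\|\oM^Af\|_p^p\leq\frac{3}{\theta^2}\cdot2\theta\cdot2^pC_1\frac{2\Lambda}{\Delta_p}\|f\|_p^p
=48\,C_1\,2^p\left(\frac{\Lambda}{\Delta_p}\right)^2\|f\|_p^p.
\]
This proves \eqref{eq:main}, with $C=96\,C_1$, for $f\in(L^2\cap L^p)(\Omega)$.

\subsubsection{Arbitrary $f\in L^p(\Omega)$}\label{s:density}
Choose $f_j\in(L^2\cap L^p)(\Omega)$ with $\|f-f_j\|_p\leq2^{-j}$. By what we have just proved,
$\sum_j\oM^A(f_{j+1}-f_j)$ belongs to $L^p(\Omega)$. So, for almost every $x$, the continuous
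functions $t\mapsto T^A_tf_j(x)$ converge uniformly on $(0,\infty)$. Their limit is continuous
in $t$, and for each $t$ it represents $T^A_tf$, because $T^A_t$ is a contraction on
$L^p(\Omega)$. Thus $\oM^Af=\lim_j\oM^Af_j$ almost everywhere, and Fatou's lemma gives
\eqref{eq:main}. \qed

\section{Maximal operator over a sector}

The same argument applies to complex times.

\begin{theorem}
Let $1<p<\infty$, $0<\vartheta<\pi/2$ and $A\in\cA(\Omega)$. Suppose that
$\delta:=\min_\pm\Delta_p(e^{\pm i\vartheta}A)>0$. Then, with an absolute constant $C$,
\[
\Big\|\sup_{z\neq0,\ |\arg z|\leq\vartheta}|T^A_zf|\Big\|_p
\leq C\left(\frac{\Lambda}{\delta}\right)^{3/p}\|f\|_p,
\qquad\forall f\in(L^2\cap L^p)(\Omega).
\]
\end{theorem}

\begin{proof}
If $|\phi|\leq\vartheta$, then $e^{i\phi}=ae^{i\vartheta}+be^{-i\vartheta}$ with $a,b\geq0$ and
$a+b\geq1$, whence $\Delta_p(e^{i\phi}A)\geq\delta$. Put $\theta=\delta/(4\Lambda)$. By
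\eqref{eq:rot} we have $\Delta_p(e^{i\phi}A)\geq\delta/2$ for $|\phi|\leq\vartheta+\theta$. The
matrices $iA$ and $-iA$ cannot both be elliptic, so $\vartheta+\theta<\pi/2$.

Repeat Section~\ref{s:full} with the discs of centre $z$ and radius $\theta|z|/2$, where
$|\arg z|\leq\vartheta$. This gives \eqref{eq:pointwise} with the supremum over the sector on
the left, and with $\phi$ ranging over $[-\vartheta-\theta,\vartheta+\theta]$ on the right. By
\eqref{eq:dyadic}, the integral of the right-hand side over $\Omega$ is at most
$96\pi\,C_1\,2^p(\Lambda/\delta)^3\|f\|_p^p$.
\end{proof}

\end{document}
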